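\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\PR}{\mathcal{PR}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pred}{\operatorname{Pred}}

\title{Feasibly Standard and Nonstandard Models of Natural Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A copy of $(\N,S)$ is a way of naming the natural numbers, and a complexity
class may or may not survive the change of names. Bazhenov, Georgiev,
Kaloci\'nski, Vatev and Wroc{\l}awski proved that if the elementary functions
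are primitive recursive on a copy, then the copy has the standard class of
primitive recursive functions. We strengthen their theorem in two directions.
First, four familiar operations of at most linear growth suffice, and so does
the lowest Grzegorczyk class $\E^0$. Second, the phenomenon persists at the level
of feasible computation: if the polynomial-time functions are polynomial-time on
a copy with domain $\N$, then the copy is polynomial-time isomorphic to binary
notation. The same holds for linear space. On the negative side, the
corresponding statement fails for every $\E^n$ with $n\ge4$, and addition,
multiplication and exponentiation do not determine the primitive recursive
functions. These results settle both conjectures of the above authors.
\end{abstract}

\maketitle

\section{Introduction}

Machines compute on numerals, and the complexity of a number-theoretic function
depends on which numerals are used. Binary and decimal notation lead to the same
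class of polynomial-time functions, whereas unary notation leads to a different
one. One would like to recognize the correct notations by the operations that
they support, without comparing them to a notation fixed in advance.

Computable structure theory provides a setting for this problem. A \emph{copy}
is a structure $\A=(\N,S^\A)$ isomorphic to $(\N,S)$, where $S$ is the successor.
Let $c\colon(\N,S)\to\A$ be the isomorphism and let $\nu=c^{-1}$. We call $c(x)$
the \emph{name} of $x$ and $\nu(a)$ the \emph{value} of $a$. The \emph{image} of
a function $f$ is
\[
 f^\A(a_1,\dots,a_k)=c\bigl(f(\nu(a_1),\dots,\nu(a_k))\bigr).
\]

\begin{definition}
For a class of functions $\C$, put $\C^\A=\{f: f^\A\in\C\}$. The copy $\A$ is
\emph{$\C$-standard} if $\C^\A=\C$. A family $\F\subseteq\C$ is a \emph{basis for
$\C$-standardness} if every copy with $\F\subseteq\C^\A$ is $\C$-standard.
\end{definition}

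When $\C$ is the class $\PR$ of primitive recursive functions, one speaks of
\emph{punctual standardness}. This notion is due to Bazhenov, Georgiev,
Kaloci\'nski, Vatev and Wroc{\l}awski \cite{BGKVW}, who also point out that it
makes sense for other classes.

For the computable functions, the successor alone is a basis \cite{Shapiro}. For
$\PR$ it is not \cite[Example~4.1(3)]{BDKM}, and neither is $\{S,+,\times\}$
\cite{BGKVW}. Recall that a \emph{substitution basis} for $\C$ is a finite subset
that generates $\C$ by substitution, with projections and constants allowed. The
main positive result so far, which answered a question of Grabmayr, is the
following.

\begin{theorem}[\cite{BGKVW}]\label{old}
Any substitution basis for the Kalm\'ar elementary functions is also a basis for
punctual standardness.
\end{theorem}

Its proof shows that the punctually categorical structure of Kalimullin,
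Melnikov and Ng \cite{KMN} has elementary operations. Two problems remain. The
first is how weak the operations can be; it is conjectured in \cite{BGKVW} that
the Grzegorczyk class $\E^2$ is enough. The second is whether such a theorem can
hold for a class that is not closed under iteration. In the punctual setting $c$
is primitive recursive for free, being an iterate of $S^\A$, and only $\nu$ needs
to be bounded. For polynomial time, neither bound is free.

\subsection{Contributions}

We address both problems. Contribution~1a weakens the hypothesis of
Theorem~\ref{old} and makes its conclusion quantitative. Contribution~1b, our
main result, proves its analogue for polynomial time and for linear space.
Contribution~2 gives limits to these results.

\subsubsection*{Contribution 1a}

Put $\lg x=\lfloor\log_2x\rfloor$, with $\lg0=0$. Call $\tilde f(\bar x,y)$ a
\emph{truncation} of $f(\bar x)$ if $\tilde f(\bar x,y)=f(\bar x)$ whenever
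$f(\bar x)<y$. Examples are $\min(f(\bar x),y)$, $f(\bar x)\bmod(y+1)$, and $f$
itself.

\begin{theorem}\label{slow}
Let $\F$ consist of $S$, $\lg$, and a primitive recursive truncation of each
member of a substitution basis for the elementary functions. Then $\F$ is a basis
for punctual standardness. Moreover, if $n\ge2$ and $\F\subseteq(\E^n)^\A$, then
$c,\nu\in\E^{n+1}$.
\end{theorem}

\begin{corollary}\label{four}
The class $\E^0$ is a basis for punctual standardness, and so is
\[
 \{\,x+y,\quad x\bmod y,\quad \lg x,\quad \min(2^x,y)\,\}.
\]
\end{corollary}

Since $\E^0\subseteq\E^2\subseteq\E^3$, this proves the conjecture about $\E^2$
and implies Theorem~\ref{old}. The proof does not use the structure from
\cite{KMN}. It adapts the idea behind Tennenbaum's theorem \cite{Tennenbaum}: a
small name with a huge value would let the copy evaluate a diagonal function too
quickly. The details are in Section~\ref{sec:slow}.

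\subsubsection*{Contribution 1b}

Let $\FP$ be the class of functions computable in polynomial time in binary
notation. Recall that $\E^2$ is the class of functions computable in linear space
\cite{Ritchie}. Both classes have substitution bases (Lemma~\ref{bases}).

\begin{theorem}\label{main}
Let $\C$ be $\FP$ or $\E^2$. If $\C\subseteq\C^\A$, then $c,\nu\in\C$.
Consequently, every substitution basis for $\C$ is a basis for
$\C$-standardness.
\end{theorem}

No assumption is made on the lengths of names, and no complexity-theoretic
hypothesis is used. Following \cite{BKW}, call a structure \emph{fully
polynomial-time} if its operations are in $\FP$ and its domain is the set of all
binary strings, which we identify with $\N$.

\begin{corollary}\label{cat}
Let $B$ be a substitution basis for $\FP$. Between any two fully polynomial-time
presentations of the finitely generated structure $(\N,B)$ there is an
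isomorphism that is polynomial-time in both directions.
\end{corollary}

Polynomial-time presentations are typically far from unique; see the survey
\cite{CR}. Here too, uniqueness fails if the domain may be an arbitrary
polynomial-time set. Indeed, pad the numerals of length $m$ to length about
$m^{\log m}$. All of $\FP$ remains polynomial-time, but the naming map is not.
The proof must therefore exploit the fact that every string is a name. It does so
by treating the values of the short names as a weak random source and applying an
extractor of Guruswami, Umans and Vadhan \cite{GUV}. We know of no earlier result
of this kind. The proof occupies Section~\ref{sec:feasible}.

\subsubsection*{Contribution 2}

One might expect Theorem~\ref{main} to hold for all robust classes, and to become
easier for larger ones. This is false.

\begin{theorem}\label{high}
For each $n\ge4$ there is a copy $\A$ such that $\E^n\subsetneq(\E^n)^\A$ and
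$c\notin\E^n$. Thus no basis for $\E^n$-standardness exists, and the class
$\E^{n+1}$ in Theorem~\ref{slow} cannot be lowered to $\E^n$.
\end{theorem}

The construction combines the mainland--island technique of \cite{KMN} with
indiscernibles, in the spirit of Paris and Harrington \cite{PH}. A related
obstacle to categoricity in the absence of iteration appears in reverse
mathematics \cite{KY}.

Our last result concerns Levitz's class. This is the least class of unary
functions that contains $0,1,x$ and is closed under sums, products, $f\mapsto
k^f$ for constants $k\ge1$, and $f\mapsto x^f$. It is shown in \cite{BGKVW} that
the subclass obtained without the last rule is not a basis, and it is conjectured
there that the whole class is not one either. We prove more (with $0^0=1$).

\begin{theorem}\label{exp}
The family $\{x+y,\ xy,\ x^y\}$ is not a basis for punctual standardness. In
particular, Levitz's class is not a basis.
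\end{theorem}

The argument of \cite{BGKVW} needs to decide eventual domination between terms.
We avoid this by counting zeros, as Richardson did for the identity problem
\cite{Richardson}. Both negative results are proved in
Section~\ref{sec:negative}.

\subsection*{Conclusions and Open Questions}

Punctual standardness does not depend on fast-growing operations: it is enforced
by $\E^0$, yet not by full exponentiation together with $+$ and $\times$. Finite
bases for $\C$-standardness exist when $\C$ is $\FP$, $\E^2$ or $\PR$, and no
basis exists when $\C=\E^n$ with $n\ge4$.

We have not settled the case $\C=\E^3$. If $\E^3\subseteq(\E^3)^\A$, then
Theorem~\ref{slow} gives $c,\nu\in\E^4$, but we do not know whether they must be
elementary. Our counterexample uses Ramsey's theorem in unbounded arity, whose
bounds are not elementary. It would also be good to have a basis for
$\FP$-standardness that consists of familiar arithmetic operations.

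\section{Preliminaries}

We write $|x|$ for the number of binary digits of $x$, with $|0|=0$, so that
$|x|\le m$ if and only if $x<2^m$. We write $\|x\|$ for the length of $|x|$,
$\#X$ for the cardinality of $X$, and $f^{(k)}$ for the $k$-th iterate of $f$.
Put $2_0(x)=x$ and $2_{k+1}(x)=2^{2_k(x)}$. The pairing function $\langle
x,y\rangle$ interleaves binary digits. It lies in $\FP\cap\E^2$ and maps
$[0,2^m)^2$ onto $[0,2^{2m})$.

Let $E_1(x)=x^2+2$ and $E_{n+1}(x)=E_n^{(x)}(2)$. These functions are strictly
increasing and exceed the identity. We use the following standard facts about the
Grzegorczyk hierarchy $\PR=\bigcup_n\E^n$; see \cite{Rose}.
\begin{enumerate}[label=(\roman*)]
\item For $n\ge2$ we have $E_{n-1}\in\E^n$, and each $f\in\E^n$ satisfies
$f(\bar x)<E_{n-1}^{(k)}(\max\bar x)$ for some $k$. If $f\in\E^n$ is unary, then
$(j,x)\mapsto f^{(j)}(x)$ is in $\E^{n+1}$.
\item The elementary functions form $\E^3$, and each is strictly bounded by
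$2_k(\max\bar x)$ for some $k$.
\item For $n\ge3$, a function is in $\E^n$ if and only if it is computable in
time bounded by a member of $\E^n$.
\end{enumerate}

Fix a universal Turing machine such that, for every machine $M$ with two inputs,
there is an index $e$ for which it simulates $M$ on all inputs $(e,x)$, with
polynomial overhead in time and linear overhead in space. Let $\varphi_e(x)$ be
its output on $(e,x)$. Put $V(P,e,x)=\varphi_e(x)$ if this computation halts
within $|P|$ steps, and $V(P,e,x)=0$ otherwise. Define $W(P,e,x)$ in the same
way, with $|P|$ tape cells (output included) in place of $|P|$ steps. Then
$V\in\FP$. Also $W\in\E^2$, since loops can be detected with a counter of linear
length. The next lemma is well known.

\begin{lemma}\label{bases}
The following are substitution bases: $\{\langle\cdot,\cdot\rangle,V,
2^{(|x|+2)^2}\}$ for $\FP$, $\{\langle\cdot,\cdot\rangle,W,E_1\}$ for $\E^2$, and
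$\{\langle\cdot,\cdot\rangle,V,E_{n-1}\}$ for $\E^n$ with $n\ge3$.
\end{lemma}

\begin{proof}
Let $G$ be the third function listed. Given $f$ in the class, write $f(\bar
x)=\varphi_e(z)$, where $z$ codes $\bar x$ by iterated pairing and the
computation obeys the resource bound of the class. For some fixed $k$, the length
of $G^{(k)}(z)$ exceeds the time used (the space used, for $\E^2$). So $f(\bar
x)=V(G^{(k)}(z),e,z)$, or the same with $W$.
\end{proof}

For all classes $\C$ considered here, $\C^\A$ contains the constants and
projections and is closed under substitution. Also, $\A$ is $\C$-standard
whenever $c,\nu\in\C$. We will often use a counting observation that also appears
in \cite{BGKVW}: a permutation of $\N$ takes a value $\ge a$ somewhere on
$[0,a]$.

All our upper bounds on $\nu$ come from the following lemma.

\begin{lemma}\label{diag}
Let $H$ be a ternary function, and fix algorithms for $c$ and $H^\A$. There is an
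index $e$ such that $\varphi_e$ is total and
\[
 \varphi_e(a)\ne H(\nu(a),e,a)\qquad\text{for all }a.
\]
The machine simulated by $\varphi_e(a)$ only computes $c(e)$, $c(a)$ and
$H^\A(a,c(e),c(a))$, and compares the last of these with $c(0)$.
\end{lemma}

\begin{proof}
On input $(i,a)$, let $M$ output $1$ if $H^\A(a,c(i),c(a))=c(0)$, and $0$
otherwise. Thus $M$ outputs $1$ if $H(\nu(a),i,a)=0$, and $0$ otherwise. Let $e$
be an index of $M$.
\end{proof}

\section{Slowly Growing Bases for Punctual Standardness}\label{sec:slow}

The idea is that a term, evaluated at a sufficiently iterated logarithm of $y$,
never produces a number as large as $y$. It is therefore unaffected by truncation
at $y$.

\begin{proof}[Proof of Theorem~\ref{slow}]
Since $\F$ is finite, $\F\subseteq\PR^\A$ implies $\F\subseteq(\E^n)^\A$ for some
$n\ge2$. So it suffices to prove the last assertion. We have
$c(x)=(S^\A)^{(x)}(c(0))$, and hence $c\in\E^{n+1}$.

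Express the elementary function $V$ by a term $\tau(w,i,x)$ over the given
substitution basis. Choose $k$ such that every subterm of $\tau$ has value less
than $2_k(\max(w,i,x))$. Obtain $\tilde\tau(w,i,x,y)$ by replacing each operation
$f(\cdot)$ in $\tau$ with its truncation $\tilde f(\cdot,y)$, and put
\[
 H(y,i,x)=\tilde\tau(\lg^{(k)}y,\,i,\,x,\,y).
\]
This is a term over $\F$, so $H^\A\in\E^n$. If $w=\lg^{(k)}y\ge\max(i,x,1)$, then
$2_k(w)\le y$. In that case induction on subterms gives $H(y,i,x)=V(w,i,x)$.

Take $e$ from Lemma~\ref{diag}. The running time of $\varphi_e(a)$ is bounded by
some $t(a)$ with $t\in\E^{n+1}$. We claim that
\[
 \nu(a)<2_k\bigl(\max(e,a,2^{t(a)})\bigr).
\]
Otherwise $w=\lg^{(k)}\nu(a)$ is at least $\max(e,a,2^{t(a)})$. Then
$H(\nu(a),e,a)=V(w,e,a)=\varphi_e(a)$, contrary to the choice of $e$. So $\nu(a)$
can be found by searching below this bound for the $x$ with $c(x)=a$, and
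$\nu\in\E^{n+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
Prunescu, Sauras-Altuzarra and Shunia \cite[Theorem~1]{PSS}, improving results of
Mazzanti and Marchenkov, showed that $\{x+y,\ x\bmod y,\ 2^x\}$ is a substitution
basis for $\E^3$ (with $x\bmod0=x$). The four listed operations yield $S$, $\lg$
and truncations of these three functions. The class $\E^0$ contains $S$ and, by
bounded recursion, $\min(x+y,z)$, $x\bmod y$, $\min(2^x,y)$ and $\lg x$.
Theorem~\ref{slow} applies in both cases.
\end{proof}

\section{Sufficient Conditions for Feasible Standardness}\label{sec:feasible}

Throughout this section, $\C$ is $\E^2$ or $\FP$, and $\C\subseteq\C^\A$.
Constants may depend on $\A$. The main task is to bound
\[
 L(m)=\max\{|c(x)|:x<2^m\}\qquad\text{and}\qquad U(m)=\max\{|\nu(a)|:a<2^m\}.
\]
Both functions are nondecreasing, and both are at least $m$ by counting.

\subsection{Writing and Testing Names}

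We say that an algorithm \emph{runs within} $k$ if it uses space $O(k+1)$ in the
case $\C=\E^2$, and time $(k+2)^{O(1)}$ in the case $\C=\FP$.

\begin{lemma}\label{basic}
\begin{enumerate}[label=(\alph*)]
\item The name $c(x)$ can be computed within $L(|x|)$.
\item The relation $\nu(a)=y$ can be decided within $|a|+|y|+L(\|y\|)$.
\item There is $d$ such that, for all $m\ge2$, both $L(2m)$ and $U(m)$ are at
most $d\,L(m)$ if $\C=\E^2$, and at most $L(m)^d$ if $\C=\FP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start from $c(0)$ and apply the images of $z\mapsto2z$ and $z\mapsto2z+1$, as
dictated by the digits of $x$. There are $|x|\le L(|x|)$ applications, and each
intermediate name has length at most $L(|x|)$.

(b) Let $\operatorname{len}(y)=|y|$, and let $\operatorname{bit}(y,i)$ be the
$i$-th digit of $y$. Then $\nu(a)=y$ if and only if
\[
 \operatorname{len}^\A(a)=c(|y|)\quad\text{and}\quad
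 \operatorname{bit}^\A(a,c(i))=c(\operatorname{bit}(y,i))\ \text{ for all }i<|y|.
\]
Only names of numbers $\le|y|$ are needed, and (a) provides them.

(c) Every $x<2^{2m}$ equals $\langle x_0,x_1\rangle$ with $x_0,x_1<2^m$. So
$c(x)$ is obtained by applying one fixed function of $\C$ to two names of length
at most $L(m)$. This bounds $L(2m)$.

To bound $U(m)$, apply Lemma~\ref{diag} with $H=W$ if $\C=\E^2$, and with $H=V$
if $\C=\FP$. By (a), the computation of $\varphi_e(a)$ runs within $L(|a|)$.
Since $\varphi_e(a)\ne H(\nu(a),e,a)$, that computation uses more than $|\nu(a)|$
cells or steps, respectively.
\end{proof}

\subsection{Linear Space}

\begin{proof}[Proof of Theorem~\ref{main} for $\E^2$]
From $L(2m)\le dL(m)$ we see that $L$ is polynomially bounded. Hence
$L(\|y\|)=O(|y|+1)$, and the relation $\nu(a)=y$ is in $\E^2$ by
Lemma~\ref{basic}(b). Let $g(P,y)$ be the number $a\le P$ with $\nu(a)=y$, or $0$
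if there is none. Then $g\in\E^2$, and so $g^\A\in\E^2$.

Given $a$, choose $b\le a$ with $\nu(b)\ge a$. Then $g(\nu(b),\nu(a))=a$, which
means that
\[
 c(a)=g^\A(b,a).
\]
Thus $c(a)$ is bounded by a polynomial in $a$, that is, $L(m)=O(m)$. By
Lemma~\ref{basic}(c), also $U(m)=O(m)$. Both $c$ and $\nu$ are now obtained from
the relation $\nu(a)=y$ by polynomially bounded search, so they are in $\E^2$.
\end{proof}

\subsection{Polynomial Time}

Now let $\C=\FP$. The previous argument no longer works, because $g$ searches
through exponentially many names. We replace the search by an extractor. The
following is \cite[Theorem~1.5]{GUV} with min-entropy $2m$, $\alpha=1/2$ and
error $1/4$.

\begin{theorem}[\cite{GUV}]\label{guv}
There are an integer $C\ge1$ and maps
\[
 \Ext_{u,m}\colon[0,2^u)\times[0,2^{C|u|})\to[0,2^m)\qquad(2\le2m\le u),
\]
uniformly computable in time polynomial in $u$, with the following property. If
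$X\subseteq[0,2^u)$ and $\#X\ge2^{2m}$, then the output on a uniformly random
element of $X\times[0,2^{C|u|})$ is within statistical distance $1/4$ of the
uniform distribution. In particular, at least $\frac34\cdot2^m$ outputs occur.
\end{theorem}

For $m\ge2$ put $\lambda(m)=|L(m)|$ and $\kappa(m)=|U(m)|$. These functions are
nondecreasing and at least $2$. Our goal is $\lambda(m)=O(|m|)$.

\begin{lemma}\label{ineq}
There are integers $d,\gamma\ge2$ such that, for all $m\ge2$,
\begin{gather}
 \lambda(2m)\le d\lambda(m),\qquad \kappa(m)\le d\lambda(m),\label{e1}\\
 \lambda(m)\le m^\gamma,\qquad\kappa(m)\le m^\gamma,\label{e2}\\
 \lambda(m)\le d\max\{\,|m|,\ \lambda(\kappa(2m))\,\}.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{basic}(c) gives \eqref{e1}, and iterating \eqref{e1} gives \eqref{e2}.
For \eqref{e3}, define
\[
 f(P,m,y,s,y',s')=\Ext_{|P|,m}(y,s)\oplus\Ext_{|P|,m}(y',s'),
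\]
where $\oplus$ is bitwise addition modulo $2$. Put $f=0$ when the arguments are
outside the ranges of Theorem~\ref{guv}. Then $f\in\FP$, so $f^\A\in\FP$.

Fix $m\ge2$. Let $X=\nu([0,2^{2m}))$, $P=\max X$ and $u=|P|=U(2m)$. The set $Y$
of outputs of $\Ext_{u,m}$ on $X\times[0,2^{C|u|})$ contains more than half of
$[0,2^m)$. So for every $x<2^m$ the sets $Y$ and $x\oplus Y$ intersect. That is,
$x=f(P,m,y,s,y',s')$ for some $y,y'\in X$ and $s,s'<2^{C|u|}$.

The names of $P,y,y'$ have length at most $2m$. The numbers $m,s,s'$ are less
than $2^{C|u|}$, and $|u|=\kappa(2m)$, so their names have length at most
$L(C\kappa(2m))$. Applying $f^\A$ to these six names gives $c(x)$. Therefore
\[
 L(m)\le\max\{2m,\ L(C\kappa(2m))\}^{O(1)}.
\]
Take lengths, remove the factor $C$ by a fixed number of applications of
\eqref{e1}, and enlarge $d$.
\end{proof}

Inequality \eqref{e3} bounds $\lambda$ in terms of itself. It becomes useful once
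$\lambda$ is small at a single large scale. Call $\ell\ge2$ \emph{good} if
$\lambda(\ell)\le\ell/d^4$.

\begin{lemma}\label{good}
There are arbitrarily large good numbers.
\end{lemma}

\begin{proof}
Suppose not. We show that some short names then have values so long that the
exhaustive search from the linear-space proof becomes affordable.

For all large $m$, \eqref{e3} and \eqref{e2} give $m/d^4<d\max\{|m|,
\kappa(2m)^\gamma\}$, and hence $\kappa(2m)^\gamma>m/d^5$. Put $b=\gamma^2+1$ and
$M=2m^{(b+1)\gamma}$. Applying the last inequality to $M/2$, we get
$\kappa(M)>m^b$ for large $m$. So there is a number $P_m$ with
\[
 |c(P_m)|\le M\qquad\text{and}\qquad|P_m|\ge2^{m^b}.
\]

Consider the algorithm that, on input $y$, tests $\nu(a)=y$ for $a=0,1,2,\dots$
by Lemma~\ref{basic}(b) and returns the first successful $a$. Let $g(P,y)$ be its
output if it halts within $|P|$ steps, and $0$ otherwise. Then $g\in\FP$, so
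$g^\A\in\FP$.

Let $a<2^m$ and $y=\nu(a)$. By \eqref{e2} we have $\|y\|\le m^\gamma$, so
$|y|<2^{m^\gamma}$ and $L(\|y\|)<2^{m^{\gamma^2}}$. The algorithm makes at most
$2^m$ tests on input $y$, and so it halts in $2^{O(m^{\gamma^2})}$ steps. For
large $m$ this is at most $|P_m|$. Hence $g(P_m,\nu(a))=a$, which means that
\[
 c(a)=g^\A(c(P_m),a).
\]
Thus $L(m)\le M^{O(1)}=m^{O(1)}$ and $\lambda(m)=O(|m|)$. But then all large $m$
are good, a contradiction.
\end{proof}

\begin{lemma}\label{spread}
If $\ell$ is good, then $\lambda(m)\le\ell/d^3$ for all $m\ge2$ with
$|m|\le\ell/d^4$.
\end{lemma}

\begin{proof}
For $m\le\ell$ this follows by monotonicity. For $m>\ell$ we use induction. Since
$m\le2(m-1)$, \eqref{e1} gives
\[
 \kappa(2m)\le d\lambda(2m)\le d^2\lambda(m)\le d^3\lambda(m-1)\le\ell.
\]
By \eqref{e3}, $\lambda(m)\le d\max\{|m|,\lambda(\ell)\}\le\ell/d^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $\FP$]
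By Lemma~\ref{good}, choose a good $\ell_0\ge d$ so large that
$|d\ell^2|\le\ell/d^4$ for all $\ell\ge\ell_0$. If $\ell\ge\ell_0$ is good and
$d\ell\le m\le d\ell^2$, then Lemma~\ref{spread} gives $\lambda(m)\le\ell/d^3\le
m/d^4$, so $m$ is good.

It follows by induction that every $m\ge d\ell_0$ is good. Indeed, use
$\ell=\ell_0$ if $m\le d\ell_0^2$. Otherwise use $\ell=\lfloor m/d\rfloor$, which
satisfies $d\ell_0\le\ell<m$.

For large $m$, the number $\ell=d^4|m|$ is therefore good, and Lemma~\ref{spread}
yields $\lambda(m)\le d|m|$. So $L$ is polynomially bounded. By
Lemma~\ref{basic}, $U$ is polynomially bounded as well, and $c\in\FP$. Finally,
$\nu(a)$ has polynomially many digits, and its $i$-th digit is found by comparing
$\operatorname{bit}^\A(a,c(i))$ with $c(0)$. Hence $\nu\in\FP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cat}]
An isomorphism from $(\N,B)$ onto a fully polynomial-time presentation is the map
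$c$ of a copy $\A$ with $B\subseteq\FP^\A$. Then $\FP\subseteq\FP^\A$, so
$c,c^{-1}\in\FP$. For two presentations, compose these maps. The structure is
finitely generated because $S$ is a term over $B$ with finitely many constants.
\end{proof}

\section{Examples of Nonstandard Structures}\label{sec:negative}

In both constructions below we give names to terms that contain variables, and we
choose the values of the variables only later. These names play the role of the
islands in \cite{KMN,BGKVW}.

\subsection{The Higher Grzegorczyk Classes}

We use the bound of Erd\H{o}s and Rado \cite{ER} in the following crude form.
There is an integer $C_0\ge1$ such that, for $r,p,x\ge1$, every colouring with at
most $p$ colours of the $r$-element subsets of a set of size
\[
 R(r,p,x)=2_{C_0r}(r+p+x)
\]
has a homogeneous subset of size $x$. The $j$-th iterate of $x\mapsto R(r,p,x)$
is at most $2_{(C_0r+1)j}(r+p+x)$. It is therefore an $\E^4$ function of
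$j,r,p,x$.

\begin{proof}[Proof of Theorem~\ref{high}]
Put $F=E_{n-1}$ and $\sigma=\{S,\langle\cdot,\cdot\rangle,V,F\}$. By
Lemma~\ref{bases}, $\sigma$ is a substitution basis for $\E^n$. Its members have
arity at most $3$. We build $c$ so that $f^\A\in\E^n$ for each $f\in\sigma$, while
meeting the following requirements for $D\ge1$:
\[
 \mathcal R_D:\quad c(z)\ge F^{(D-1)}(z)\ \text{ for some }z.
\]
Requirement $\mathcal R_D$ is met in phase $D$, which has $D$ rounds. Each round
uses up many names. We spend them on indiscernible elements, which generate few
small numbers, so that some small number stays unnamed.

\smallskip\noindent\emph{Strategy for phase $D$.}
When the phase begins, $c$ maps a finite set $A$ bijectively onto $[0,\#A)$.
Initially $A=\{0\}$.

Define sets of terms as follows. Let $T()$ be $A$, viewed as a set of constants.
Let $T(K_1,\dots,K_i)$ consist of
\begin{itemize}
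\item the members of $T(K_1,\dots,K_{i-1})$,
\item the terms $f(\bar t)$ with $f\in\sigma$ and $\bar t$ from
$T(K_1,\dots,K_{i-1})$,
\item new variables $v_{i,1},\dots,v_{i,K_i}$.
\end{itemize}
Each such term contains at most $3^i$ variables. Put
\[
 r=2\cdot3^D,\qquad\Theta_i=T(\underbrace{r,\dots,r}_{i}),\qquad
 q=\#\Theta_D,\qquad p=2^{q^2}(q+2)^q.
\]

In round $i$ we will have numbers $K_1,\dots,K_i\ge r$ and finite sets
$X_1,\dots,X_i$ with $\#X_j\ge K_j$. Write $T_i=T(K_1,\dots,K_i)$. An
\emph{assignment} maps $v_{j,1},\dots,v_{j,K_j}$ strictly increasingly into
$X_j$, for each $j\le i$. A \emph{sample} is a tuple $(u_1,\dots,u_i)$, where
$u_j$ is an $r$-element subset of $X_j$. It gives values to the terms in
$\Theta_i$, with $v_{j,l}$ interpreted as the $l$-th element of $u_j$. The
\emph{type} of a sample records which pairs of terms in $\Theta_i$ have equal
values, together with $\min(\theta,q+1)$ for each $\theta\in\Theta_i$. There are
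at most $p$ types.

Suppose that all samples have the same type. Then:
\begin{enumerate}[label=(\alph*)]
\item for $t,t'\in T_i$, the truth of $t=t'$ does not depend on the assignment;
\item the terms in $T_i$ take at most $q$ different values in $[0,q]$.
\end{enumerate}
To see this, fix $t,t'\in T_i$. For each $j$, choose $r$ of the variables
$v_{j,l}$, including all that occur in $t$ or $t'$, and renumber them in order as
$v_{j,1},\dots,v_{j,r}$. This turns $t,t'$ into members of $\Theta_i$, and it
turns each assignment into a sample that gives them the same values. Now (a) is
immediate. For (b), every value $\le q$ is one of the at most $q$ numbers
recorded in the common type.

\smallskip\noindent\emph{Construction.}
The \emph{state} consists of $D$, the round number, and all data computed so far.
We code it by a number that exceeds every number recorded in it, including the
previous code. Round $i$ of phase $D$, applied to the state $w$, is as follows.
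\begin{enumerate}[label=\arabic*.]
\item Put $K_i=F(w)+q+r$ and $p_i=p^{(s_1\cdots s_{i-1})^r}$. Let
$\rho_i(x)=R(r,p_i,x)$, $s_i=\rho_i^{(D-i+1)}(K_i)$ and $X_i=[0,s_i)$. By the
previous round, we now have $\#X_j=\rho_j^{(D-i+1)}(K_j)\le s_j$ for all $j\le
i$.

\item Tabulate the values of all terms in $\Theta_i$ on all samples.

\item Shrink $X_i,X_{i-1},\dots,X_1$, in this order. When we reach $X_j$, the
type of a sample depends only on $u_1,\dots,u_j$. Colour $u_j$ by the function
that sends $(u_1,\dots,u_{j-1})$ to this type. There are at most $p_j$ colours.
Replace $X_j$ by a homogeneous subset of size $\rho_j^{(D-i)}(K_j)$. After $X_1$
has been treated, all samples have the same type.

\item Call terms in $T_i$ \emph{equivalent} if they are equal under some, and so
by (a) under every, assignment. Since the sets $X_j$ only shrink, this extends
the equivalence on $T_{i-1}$. Classes that meet $T_{i-1}$ keep their names, a
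constant $x\in A$ having the name $c(x)$. The other classes receive the least
unused names. For $f\in\sigma$ and $\bar t$ from $T_{i-1}$, record the name of
$f(\bar t)$ as the result of $f^\A$ on the names of $\bar t$.

\item If $i=D$, then $\#X_j=K_j$ for all $j$, so there is exactly one assignment.
Let $c$ map the value of each class under this assignment to the name of the
class. Replace $A$ by the set of these values and begin phase $D+1$.
\end{enumerate}

\smallskip\noindent\emph{Verification.}
Different classes get different values in step~5, and constants keep their
values. So $c$ is extended injectively. Since $S\in\sigma$, we have
$[0,D]\subseteq A$ after phase $D$. Hence $c$ is a permutation of $\N$. The final
assignment of a phase restricts to an assignment for each of its earlier rounds,
so all results recorded in step~4 are correct.

We next bound the time of one round in terms of $w$. The numbers $r,q,p,p_i$ are
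elementary in $w$. The numbers $K_i$ and $s_i$ are computed by fixed $\E^n$
functions; this is where we use $n\ge4$. In step~2, each entry is either an old
entry, or a member of $A\cup X_i$, or the result of a \emph{single} application
of some $f\in\sigma$ to numbers recorded in $w$. Steps 3--5 are exhaustive
searches and table look-ups, which take elementary time in these data. Here terms
of $T_i$ are evaluated by renumbering their variables as above. Consequently
there is a fixed $k$ such that the time of any round, and the code of the next
state, are at most $F^{(k)}(w)$.

Let $w_0<w_1<\cdots$ be the successive states. The variables $v_{i,l}$ are
pairwise inequivalent, so more than $w_s$ names are in use in the state
$w_{s+1}$. Given names $\bar a$, let $s$ be least with $w_s\ge\max\bar a$. Then
$f^\A(\bar a)$ is recorded in $w_{s+2}$, and $w_{s+2}\le
F^{(3k)}(\max(w_0,\bar a))$. Thus $f^\A\in\E^n$ for every $f\in\sigma$, and
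$\E^n\subseteq(\E^n)^\A$.

By (b), some $z\le q$ is not in $A$ at the end of phase $D$. At least $K_D$ names
have been used by then, so $c(z)\ge K_D$. Since $K_1\ge q$ and $K_{i+1}\ge
F(K_i)$, we get $c(z)\ge F^{(D-1)}(z)$. So every $\mathcal R_D$ is met, and no
function in $\E^n$ bounds $c$.

It remains to show that the inclusion is proper. Put $h(0)=0$ and
$h(a+1)=\max^\A(h(a),a+1)$. Then $h(a)$ is the name in $[0,a]$ with the largest
value, so $h(a)\le a$ and $\nu(h(a))\ge a$. By bounded recursion, $h\in\E^n$. The
function $f=\nu\circ h\circ c$ has image $h$ and satisfies $f(z)\ge c(z)$ for all
$z$. Hence $f\in(\E^n)^\A\setminus\E^n$.
\end{proof}

\subsection{Exponentiation and Levitz's Class}

In this subsection, \emph{terms} are built from one variable $x$ and constants in
$\N$ by addition, multiplication and exponentiation. We write $t\equiv t'$ if $t$
and $t'$ agree at all positive integers.

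A \emph{Pfaffian chain} on $\mathbb R$ is a sequence of analytic functions
$g_1,\dots,g_k$ in which each derivative $g_i'$ is a polynomial in
$g_1,\dots,g_i$. By Khovanskii's theorem \cite{Khovanskii} (see also
\cite[Section~3]{GV}), the number of connected components of the zero set of a
polynomial in $g_1,\dots,g_k$ is bounded by an elementary function of $k$ and the
degrees of all these polynomials.

\begin{lemma}\label{terms}
\begin{enumerate}[label=(\alph*)]
\item Each term $t$ is equivalent to a constant or satisfies $t(m)\ge m$ for all
$m\ge1$.
\item There is a primitive recursive $Z$ such that inequivalent terms $t,t'$
agree at no more than $Z(t,t')$ positive integers. In particular, $\equiv$ is
primitive recursive.
\end{enumerate}
\end{lemma}

\begin{proof}
Working from the leaves upwards, we can primitively recursively turn any term
into an equivalent one that is either $0$ or has only positive constants. For the
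latter, (a) follows by induction, using $2^m\ge m$.

In (b) we may assume that $t$ and $t'$ both have only positive constants, since
such a term never vanishes. Substitute $x=\exp(y)$. Every subterm becomes a
positive analytic function of $y\in\mathbb R$. List the subterms $s$ of $t$ and
$t'$ from the leaves upwards, and follow each $s$ by $1/s$ and $\ln s$. This list
is a Pfaffian chain whose length and degrees are primitively recursively bounded.
Indeed, with dots for derivatives in $y$, we have $\dot x=x$, the sum and product
rules, and
\[
 (s^u)^{\boldsymbol\cdot}=s^u\,(\dot u\ln s+u\dot s/s),\qquad
 (1/s)^{\boldsymbol\cdot}=-\dot s/s^2,\qquad(\ln s)^{\boldsymbol\cdot}=\dot s/s.
\]
If $t\not\equiv t'$, then the zeros of $t-t'$ are isolated, and Khovanskii's
theorem bounds their number. To decide $t\equiv t'$, compare the terms at
$Z(t,t')+1$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}]
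Let $(\psi_e)_{e\in\N}$ be a computable list of all unary primitive recursive
functions. In phase $e$ we ensure that $\Pred^\A\ne\psi_e$, where $\Pred$ is the
predecessor.

\smallskip\noindent\emph{Construction.}
At the start of a phase, $c$ maps a finite set $A$ bijectively onto $[0,\#A)$.
Initially $A=\{0,1\}$ and $c$ is the identity on $A$. Begin with the constants in
$A$, which keep their names, and the term $x$, which receives the name $w=\#A$.

At each stage, apply the three operations to all pairs of terms present. Give the
least unused names to the new $\equiv$-classes, and record the results of the
operations on the old names. Also run one more step of the computation of
$\psi_e(w)$.

The phase ends once this computation has halted and its output is a name in use.
Choose the least $m$ such that $m-1$ exceeds the value of every constant class
present, and inequivalent terms present take different values at $m$. Let $c$ map
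the value of each class at $m$ to its name. Replace $A$ by the set of these
values.

\smallskip\noindent\emph{Verification.}
Every stage uses a new name, since no finite nonempty set of classes is closed
under $t\mapsto t+1$. So every phase ends. After $s$ stages the numbers
$0,\dots,s$ have been named. Hence $c$ is a permutation of $\N$, and the recorded
results are correct.

By Lemma~\ref{terms}(b), the search for $m$ is bounded and each stage is
primitive recursive. The results of the operations on names $a,b$ are recorded
within $\max(a,b)+1$ stages. So addition, multiplication and exponentiation are
in $\PR^\A$. So are $S$ and all members of Levitz's class, being terms.

At the end of phase $e$ we have $c(m)=w$. By Lemma~\ref{terms}(a) and the choice
of $m$, no term present has the value $m-1$. Thus $\Pred^\A(w)=c(m-1)$ is not yet
in use, whereas $\psi_e(w)$ is. We conclude that $\Pred\notin\PR^\A$, and $\A$ is
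not punctually standard.
\end{proof}

\end{document}
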